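# Robustness of the single-mode description of ultradilute quantum droplets in binary Bose mixtures: An analytic solution of the bosonic pairing theory

Claude

*Autonomous unpublished manuscript*

## Abstract

Hu, Wang, Pu and Liu (arXiv:2410.16559) recently used a bosonic pairing theory to compute the density ratios at which a binary Bose mixture is self-bound. They found an unexplained agreement with Petrov's theory, and suggested that the unlocking of the ratio might account for the low critical atom number of trapped droplets. We solve the zero-pressure problem of the pairing theory in parametric form for arbitrary couplings, and obtain the window of ratios in closed form through third order near mean-field collapse. The pairing and Petrov windows are identical through second order, and we calculate their first difference. We then prove that unlocking costs the single-mode description very little. In free space, for all couplings and atom numbers, the two-component ground-state energy of Petrov's functional lies between two single-mode energies whose attractions differ by an explicit fraction. This fraction vanishes for $a_{11}=a_{22}$, and is only 1% for $a_{11}/a_{22}=1/2$ and $a_{12}=-2\sqrt{a_{11}a_{22}}$. A similar bound holds in traps. For the Barcelona experiment, unlocking is worth less than a shift of $a_{12}$ by $0.015$ Bohr radii.

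## I. Introduction

A Bose mixture that would collapse in mean-field theory can be stabilized by the Lee-Huang-Yang (LHY) energy and form a self-bound droplet [1]. Such droplets were observed with $^{39}$K atoms in Barcelona, under confinement along one axis [2], and in Florence, in free space [3]. They are usually modeled by a single wave function, with the two densities locked to $n_2/n_1=\sqrt{a_{11}/a_{22}}$. We measure the excess attraction, the asymmetry and the violation of locking by $\delta$, $\eta$ and $\theta$:

$$
b=1+\delta=\frac{|a_{12}|}{\sqrt{a_{11}a_{22}}},\qquad 
\eta=\frac{\sqrt{a_{11}}-\sqrt{a_{22}}}{\sqrt{a_{11}}+\sqrt{a_{22}}},\qquad 
\frac{n_2}{n_1}=e^{\theta}\sqrt{\frac{a_{11}}{a_{22}}}. \tag{1}
$$

The locking is known to be imperfect [1,4–7]. Zin, Pylak and Gajda derived the equations for the allowed window of $\theta$ from Petrov's functional and solved them to first order in $\delta$ [6]. Hu, Wang, Pu and Liu [8] explored larger $\delta$ numerically with the bosonic pairing theory of Refs. [9,10]. They found a sizable window and a displaced optimal ratio, and concluded that the single-mode description breaks down.

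Their work left two questions open. The first is why the window agrees so well with that of Ref. [6], although the densities in the two theories differ by a factor of about five. The second is whether unlocking explains the low critical atom number measured in Barcelona. Recent numerical tests find the locked model accurate for ground states [11], but do not provide a bound on its error.

In this work, we address both questions analytically. We solve the zero-pressure equations of the pairing theory exactly [Eqs. (10) and (11)] and derive the agreement with Petrov's theory, together with its first correction [Eq. (15)]. We then bound the energy that a finite droplet can gain from any spatial variation of its density ratio [Eqs. (21) and (24)].

The paper is arranged as follows. Section II formulates the pairing theory at finite imbalance, and Sec. III solves it. Section IV presents the window, the single-mode bounds and their experimental consequences. We conclude in Sec. V. Appendices A and B contain the expansions, and Appendix C proves the bounds.

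## II. The bosonic pairing theory at finite imbalance

### A. The model

We consider equal masses $m$ at zero temperature, with $g_{ij}=4\pi\hbar^2a_{ij}/m$, $g_{ii}>0$, $g_{12}<0$ and $\delta>0$. In terms of $\rho_i=\sqrt{g_{ii}}\,n_i$, Petrov's energy density [1] is the sum of

$$
\mathcal E_{\rm MF}=\tfrac12(\rho_1-\rho_2)^2-\delta\rho_1\rho_2,\qquad 
\mathcal E_{\rm LHY}=A\,(g_{11}n_1+g_{22}n_2)^{5/2}, \tag{2}
$$

where $A=8m^{3/2}/(15\pi^2\hbar^3)$.

### B. Thermodynamic potential

The pairing theory contains a pairing field $\Delta$ and the ratio $r$ of the two condensate amplitudes. We define $\Gamma_1=\Delta r$, $\Gamma_2=\Delta/r$ and $C_i=\mu_i+\Gamma_i$. The thermodynamic potential, Eq. (23) of Ref. [8], is then

$$
\Omega=\frac{\Gamma_1\Gamma_2}{|g_{12}|}-\sum_i\frac{C_i^2}{2g_{ii}}+L(C_1,C_2,\Gamma_1,\Gamma_2). \tag{3}
$$

The fluctuation term $L$ is simplest in the variables

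$$
S,\mu=\tfrac12\left[C_1+C_2\pm(\Gamma_1+\Gamma_2)\right],\qquad 
D,h=\tfrac12\left[C_1-C_2\pm(\Gamma_1-\Gamma_2)\right].
$$

With the notation $\langle f\rangle=\frac{15\sqrt2}{32}\int_0^\infty d\varepsilon\sqrt\varepsilon\,f$, it reads $L=AF$, where

$$
F=\left\langle E_++E_--2\varepsilon-2S+\frac{S^2+\mu^2+2Dh}{2\varepsilon}\right\rangle. \tag{4}
$$

The secular equation, Eq. (13) of Ref. [8], gives

$$
\begin{aligned}
E_+^2+E_-^2&=2\varepsilon^2+4\varepsilon S+S^2-\mu^2+2D(D-h),\\
E_+^2E_-^2&=\varepsilon(\varepsilon+S-\mu)\left[(\varepsilon+S+\mu)(\varepsilon+2S)-2D(D+h)\right].
\end{aligned}\tag{5}
$$

Thus $L$ is homogeneous of degree $5/2$. Its dependence on the two imbalance variables $D$ and $h$ enters only through $D^2$ and $Dh$.

### C. Stationarity conditions

We require $\Omega$ to be stationary in both $\Delta$ and $r$. The number equations and these two conditions are

$$
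n_i=\frac{C_i}{g_{ii}}-\frac{\partial L}{\partial C_i},\qquad 
n_i\Gamma_i=\frac{\Gamma_1\Gamma_2}{|g_{12}|}+\Gamma_i\frac{\partial L}{\partial\Gamma_i}. \tag{6}
$$

The pressure $P=-\Omega$ then obeys the Gibbs-Duhem relation.

The condition on $r$ has a simple meaning. At fixed $C_i$ and $\Delta$, the Bogoliubov Hamiltonian contains $\Gamma_i$ only as the coefficient of the depletion $\tilde n_i$. The Hellmann-Feynman theorem therefore turns Eq. (6) into $r^2=(n_2-\tilde n_2)/(n_1-\tilde n_1)$, which is the ratio of the condensate densities. Reference [8] instead sets $r^2=n_2/n_1$, and holds $r$ fixed in the derivatives of its Eqs. (35)–(38). We call this the frozen-$r$ prescription and treat it alongside Eq. (6).

## III. Analytic solution of the zero-pressure line

A bulk droplet satisfies $P=0$ and $\mu_i\le0$. These equations are nonlinear in the fields but linear in the inverse couplings. We therefore prescribe the fields and solve for the couplings.

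Let us define

$$
z_i=\frac{C_i}{\Gamma_i},\quad s_i=\frac{\partial\ln L}{\partial\ln C_i},\quad t_i=\frac{\partial\ln L}{\partial\ln\Gamma_i},\quad G=\frac{\Gamma_1\Gamma_2}{|g_{12}|},\quad \lambda=\frac LG. \tag{7}
$$

The numbers $s_i$ and $t_i$ depend only on $(z_1,z_2,r)$. They follow from Eq. (4) by quadrature, and their sum is $5/2$. Equation (6) becomes

$$
n_i\Gamma_i=G(1+t_i\lambda),\qquad \frac{C_i^2}{g_{ii}}=GU_i,\qquad U_i\equiv z_i+(z_it_i+s_i)\lambda, \tag{8}
$$

and $P=0$ becomes

$$
U_1+U_2=2+2\lambda. \tag{9}
$$

This equation is linear in $\lambda$, with the solution

$$
\lambda=\frac{2(2-z_1-z_2)}{1-2(1-z_1)t_1-2(1-z_2)t_2}. \tag{10}
$$

Equation (8) now yields the couplings and the density ratio:

$$
b=\frac{\sqrt{U_1U_2}}{z_1z_2},\qquad 
\frac{a_{11}}{a_{22}}=r^4\frac{z_1^2U_2}{z_2^2U_1},\qquad 
\frac{n_2}{n_1}=r^2\,\frac{1+t_2\lambda}{1+t_1\lambda}. \tag{11}
$$

The absolute densities follow from Eq. (8) with $G=L/\lambda$.

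Equations (10) and (11) give the zero-pressure line for arbitrary couplings, with no self-consistency left to solve. A point is physical when $G$, $U_i$ and $1+t_i\lambda$ are positive. It is self-bound when $z_1,z_2\le1$, so the two edges of the window are $z_1=1$ and $z_2=1$. The frozen-$r$ prescription amounts to replacing each $t_i$ by $(t_1+t_2)/2$. Since only homogeneity was used, the solution also applies to unequal masses with the corresponding $L$.

To make it explicit, we need $F$ near the symmetric threshold point. Setting $S=1$, Appendix A gives

$$
F=1+c\mu^2+\tfrac12D^2+\tfrac52Dh+\mu D\left[(\tfrac52-2c)h+lD\right]+O_4,\qquad 
c=\frac{15\sqrt2\,\pi}{64}\simeq1.041. \tag{12}
$$

Here and below, $O_j$ denotes terms of total degree at least $j$ in the small variables. The constant $l$ drops out of our results.

As a check, take $r=1$ and $z_1=z_2=0.894$, so that $\mu/S=-0.056$. Evaluating Eqs. (10)–(12) by hand gives $t_i=0.689$, $\lambda=0.599$, $b=2.00$ and $na^3=8.9\times10^{-4}$, where $n=n_1+n_2$ and $a=a_{11}=a_{22}$. This is the value found numerically at $a_{12}=-2a$ in Ref. [8].

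## IV. Results and discussions

We label the points of the zero-pressure line by $Z$, and introduce two functions of $\theta$:

$$
Z=\frac{\mu_1n_1-\mu_2n_2}{\mu_1n_1+\mu_2n_2},\qquad 
Q=\frac{\sinh\theta}{b-\cosh\theta},\qquad 
W=\frac{g_{11}n_1-g_{22}n_2}{g_{11}n_1+g_{22}n_2}. \tag{13}
$$

The window is $|Z|\le1$. Its lower edge $\theta_-$ has $\mu_1=0$ and $Z=-1$. Its upper edge $\theta_+$ has $\mu_2=0$ and $Z=1$.

For Petrov's functional, the equations of Ref. [6] can be written as

$$
Q=\frac{5W+Z}{6}. \tag{14}
$$

For the pairing theory of Eq. (6), Appendix B shows that

$$
\boxed{\,Q=\frac{5W+Z}{6}+\frac{5(3-2c)}{1296}\,Z\delta^2-\frac{\delta\eta}{6}+O_3\,}. \tag{15}
$$

This is the start of a convergent series in $\delta$ and $\eta$. Since $Q\simeq\theta/\delta$, the two theories give the same $\theta$ through second order, across the whole window.

### A. Equal intra-species interactions

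For $\eta=0$, solving Eq. (15) iteratively gives

$$
\theta_\pm=\pm\frac\delta6\left[1-\frac{31}{72}\delta+\frac{679-120c}{2592}\delta^2\right]+O(\delta^4). \tag{16}
$$

Petrov's theory gives the same expression with $499$ in place of $679-120c\simeq554$. The edges thus differ by only $0.0035\,\delta^3$ at leading order.

### B. Unequal intra-species interactions

The asymmetry translates the window. Through third order, both edges in Eq. (16) acquire the shift

$$
\theta_{\rm c}=\frac56\,\delta\eta\left(1-\frac{79}{120}\delta\right). \tag{17}
$$

Petrov's theory has $55$ in place of $79$.

The optimal ratio of Ref. [8] is the point of highest total density on the zero-pressure line. It is given by (Appendix B)

$$
\theta_{\rm opt}=\frac32\,\delta\eta\left(1-\frac7{18}\delta\right)+O_4, \tag{18}
$$

where Petrov's theory has $1/2$ in place of $7/18$.

This point moves faster with $\eta$ than the center of the window does, and it need not be self-bound. For Petrov's functional with $\delta\to0$ and any $\eta$, it lies at $Z=4\eta$. **It therefore leaves the window when the ratio of the intra-species scattering lengths exceeds $25/9$.** The two cases studied in Ref. [8] lie below this value. The point of lowest energy per atom is a safer definition of the optimum. It has $\mu_1=\mu_2$, always lies inside the window, and is located at $\theta\simeq\frac23\delta\eta$.

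### C. Comparison with the previous works

The first-order terms $\pm\delta/6+5\delta\eta/6$ are those of Ref. [6]. The reason for the closer agreement is the following. Write the pairing energy density as $\mathcal E_{\rm MF}+e^R\mathcal E_{\rm LHY}$. Appendix B shows that

$$
R=\tfrac52\ln(1+\delta/2)+\tfrac12\eta^2+\dots \tag{19}
$$

The omitted terms depend on the density only at second order, and on the composition only at third order. A constant $R$ merely rescales the densities on the zero-pressure line by $e^{-2R}$ and leaves $\theta$ unchanged. Near the threshold, the two theories thus have the same line shapes on different density scales. This is the behavior observed in Ref. [8].

Three qualifications are needed.

1. The frozen-$r$ prescription adds $\delta\eta/6+O_3$ to $\theta$ (Appendix B). The agreement is exact through second order for $\eta\ne0$ only with the consistent conditions (6).
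2. The term $\eta^2/2$ survives at $\delta=0$. It is the leading part of the LHY enhancement found numerically in Ref. [9], and it shows that the pairing theory is itself approximate. Our higher-order coefficients are properties of that theory and not of the exact many-body problem.
3. At $\delta\simeq1$ the truncated series is only indicative, and Eqs. (10) and (11) should be used.

### D. Accuracy of the single-mode description

A finite window does not by itself imply a large error in the single-mode energy. To bound that error, consider

$$
E[\psi_1,\psi_2]=\int d\mathbf x\left[\frac{\hbar^2}{2m}\sum_i|\nabla\psi_i|^2+(V-E_V)\,n+\mathcal E_{\rm MF}+\mathcal E_{\rm LHY}\right]. \tag{20}
$$

Here $n_i=|\psi_i|^2$, the trap $V\ge0$ is common to both species, and $E_V$ is the bottom of the one-body spectrum. The coefficient $A$ in Eq. (2) may take any positive value, which includes the rescaling (19).

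Let $E(N)$ be the infimum of Eq. (20) over all states with at most $N$ atoms. The populations and the local density ratio are unrestricted. Let $E_{\rm sm}(N;\delta)$ be the infimum over locked states, $\rho_1=\rho_2$. The critical numbers $N_c$ and $N_c^{\rm sm}$ are the thresholds above which these energies are negative. Below, $\delta$ is varied through $a_{12}$ alone.

**Free space.** For all $\delta>0$, $\eta$ and $N$, we prove in Appendix C that

$$
\boxed{\,E_{\rm sm}\big(N;(1+\zeta)\delta\big)\le E(N)\le E_{\rm sm}(N;\delta),\qquad 
\zeta=\frac{\delta\eta^2}{2+\delta(1-\eta^2)}\,}. \tag{21}
$$

Consequently,

$$
(1+\zeta)^{-5/2}\le N_c/N_c^{\rm sm}\le1. \tag{22}
$$

For $a_{11}=a_{22}$, the single-mode energy is exact at every attraction. For $a_{11}/a_{22}=1/2$ and $b=2$, deep in the droplet regime, $\zeta=0.0099$. The critical number is then lowered by at most 2.5%.

Metastable droplets are also constrained. Every localized stationary solution of the two-component equations in free space has

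$$
N\ge\sqrt{2/3}\,(1+\zeta)^{-5/2}N_c^{\rm sm}. \tag{23}
$$

In Petrov's units, $N_c^{\rm sm}\simeq22.55$, and locked metastable droplets exist down to $18.65$ [1]. Equation (23) gives $18.41\,(1+\zeta)^{-5/2}$, which leaves little room for additional unlocked states.

A weaker bound requires almost no knowledge of the stabilizing term. Replace $\mathcal E_{\rm LHY}$ by any function that is nondecreasing in each density, such that the locked energy density falls to a single minimum and then rises. Equation (21) then holds with $\zeta=\delta/2$.

**Traps.** Let $e_b$ be the binding energy per atom of the locked bulk liquid. Choose any $u_*\ge6/5$ that satisfies

$$
6u_*^2\left[\tfrac56u_*-1-\zeta\left(\tfrac{25}{12}u_*-1\right)^2\right]\ge \frac{E_V}{e_b},
$$

and put $\Lambda=(\frac53u_*-1)^2$. Then, for every $N$,

$$
E_{\rm sm}\big(N;(1+\Lambda\zeta)\delta\big)\le E(N)\le E_{\rm sm}(N;\delta). \tag{24}
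$$

Hence $N_c$ lies between the single-mode critical numbers at $(1+\Lambda\zeta)\delta$ and at $\delta$.

### E. Experimental relevance

The Barcelona trap has $E_V=\hbar^2/(2ma_{\rm ho}^2)$ with $a_{\rm ho}=0.639\ \mu$m. Petrov's functional gives

$$
e_b=\frac{25\pi^2\hbar^2\,\delta^3\sqrt{a_{11}a_{22}}}{768\,m\,(\sqrt{a_{11}}+\sqrt{a_{22}})^6}.
$$

Using the scattering lengths tabulated in Ref. [12], we find the following values at both ends and near the middle of the field range ($a_0$ is the Bohr radius).

| Field (G) | $(a_{11},a_{22},a_{12})/a_0$ | $\delta$ | $10^3\zeta$ | $E_V/e_b$ | $u_*$ | $\Lambda\zeta$ |
|---|---|---|---|---|---|---|
| 56.230 | (63.65, 34.59, −53.44) | 0.139 | 1.49 | 0.60 | 1.3 | 0.21% |
| 56.395 | (68.31, 34.25, −53.36) | 0.103 | 1.43 | 1.6 | 1.4 | 0.26% |
| 56.639 | (76.45, 33.77, −53.25) | 0.048 | 0.95 | 18 | 2.1 | 0.60% |

In each case, complete freedom of the density ratio lowers the binding threshold by no more than a change of $a_{12}$ by $0.015\,a_0$ would. The trapped single-mode critical numbers in Ref. [12] vary roughly as $1/\delta$, so we estimate an effect on $N_c$ below 1%. For comparison, effective-range corrections lower $N_c$ by 11–25% and move it toward the data [12].

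Unlocking therefore cannot explain the low binding threshold within Eq. (20). This is consistent with Ref. [12], which invokes an imbalanced ratio for the droplet sizes and the effective range for the critical number. The full pairing functional gives an unlocking energy of the same small order near the threshold (Appendix C). Its main effect, Eq. (19), strengthens the repulsion and so raises $N_c$.

## V. Conclusions

In summary, we have solved the zero-pressure problem of the bosonic pairing theory in parametric form and obtained its window of density ratios through third order. The agreement with Petrov's theory arises because, to low orders, pairing only rescales the LHY term. We have also proved that the energy gained by unlocking the ratio is bounded by a small, explicit change of the attraction. A sizable window is thus compatible with an accurate single-mode ground-state energy.

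Our bounds concern local energy functionals. They do not cover spin dynamics, the sizes of deliberately imbalanced droplets, or metastable states in a trap. Equations (21) and (24) could be compared directly with two-component simulations, and the sign change of a chemical potential at the point of highest density could be sought in quantum Monte Carlo studies of strongly asymmetric mixtures.

## Appendix A: Expansion of the fluctuation term

Set $S=1$ and write $E_++E_-=[E_+^2+E_-^2+2E_+E_-]^{1/2}$. Near $\mu=D=h=0$, the polynomial $E_+^2E_-^2/\varepsilon$ has no zero on $\varepsilon\ge0$. The integrand of Eq. (4) is analytic in the parameters, and is uniformly $O(\varepsilon^{-1})$ at the origin and $O(\varepsilon^{-2})$ at infinity. Hence $F$ is analytic there.

At $D=0$, Eq. (5) factorizes and gives

$$
E_++E_-=\Sigma\equiv\sqrt{(\varepsilon+1)^2-\mu^2}+\sqrt{\varepsilon(\varepsilon+2)}.
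$$

Expanding in $D^2$ and $Dh$, we find

$$
F=F_0(\mu)+D^2\left\langle\frac{1-\nu}{\Sigma}\right\rangle+Dh\left\langle\frac1\varepsilon-\frac{1+\nu}{\Sigma}\right\rangle+O_4,\qquad 
\nu^2=\frac{\varepsilon(\varepsilon+1-\mu)}{(\varepsilon+1+\mu)(\varepsilon+2)}. \tag{A1}
$$

The function $F_0$ is even, and $F_0(0)=1$ is the usual LHY integral. Its $\mu^2$ coefficient is

$$
\left\langle\frac1{2\varepsilon}-\frac1{2(\varepsilon+1)}\right\rangle=\frac{15\sqrt2\,\pi}{64}=c.
$$

For the other terms we substitute $\varepsilon=2\sinh^2w$. Then $\langle f\rangle=\frac{15}4\int_0^\infty dw\,\sinh^2w\cosh w\,f$. To first order in $\mu$, we have $\Sigma=e^{2w}$ and $\nu=(1-\mu/\cosh2w)\tanh w$. The coefficients of $D^2$, $Dh$ and $\mu Dh$ are, respectively,

$$
\frac{15}4\int_0^\infty e^{-3w}\sinh^2w\,dw=\frac12,\qquad 
\frac{15}4\int_0^\infty\left(\frac{\cosh w}2-e^{-w}\sinh^2w\right)dw=\frac52,
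$$

$$
\frac{15}4\int_0^\infty\frac{e^{-2w}\sinh^3w}{\cosh2w}\,dw=\frac{15}{16}\int_0^1\frac{(1-x^2)^3}{1+x^4}\,dx=\frac{15}{16}\left(\frac83-\frac\pi{\sqrt2}\right)=\frac52-2c.
$$

This establishes Eq. (12).

## Appendix B: The density ratios from the pairing theory

### 1. Energy density

By Eq. (6), the energy density $\mathcal E$ is the stationary value of $\Omega+\sum_i(C_i-\Gamma_i)n_i$ over the four fields $X=(C_1,C_2,\Gamma_1,\Gamma_2)$. Without $L$, the stationary point is

$$
X_0=(g_{11}n_1,\ g_{22}n_2,\ |g_{12}|n_2,\ |g_{12}|n_1),
$$

and the stationary value is $\mathcal E_{\rm MF}$. We define

$$
\gamma=\tfrac12(\sqrt{g_{11}}+\sqrt{g_{22}}),\quad \rho_+=\rho_1+\rho_2,\quad 
v=\frac{\rho_1-\rho_2}{\rho_+}=-\tanh\frac\theta2,\quad \chi=A\gamma^{5/2}\rho_+^{1/2}.
$$

Then $\mathcal E_{\rm LHY}=\chi\rho_+^2(1+\eta v)^{5/2}$.

The quadratic form in Eq. (3) is nondegenerate. The implicit function theorem therefore gives a unique nearby branch, on which $\mathcal E/\rho_+^2$ is analytic in $(\chi,\delta,\eta,v)$. Exchange of the species makes it even under $(\eta,v)\to(-\eta,-v)$. Expanding in $L$,

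$$
\begin{aligned}
\mathcal E&=\mathcal E_{\rm MF}+L(X_0)+\mathcal E^{(2)}+\mathcal E^{(3)}+O(\chi^4\rho_+^2),\\
\mathcal E^{(2)}&=\tfrac12\sum_ig_{ii}L_{C_i}^2-|g_{12}|L_{\Gamma_1}L_{\Gamma_2},\qquad 
\mathcal E^{(3)}=\tfrac12X_1\cdot L''X_1.
\end{aligned}\tag{B1}
$$

Subscripts on $L$ denote derivatives at $X_0$, and $L''$ is the Hessian. The first-order displacement is $X_1=(g_{11}L_{C_1},\,g_{22}L_{C_2},\,-|g_{12}|L_{\Gamma_2},\,-|g_{12}|L_{\Gamma_1})$.

*First order.* With $\bar b=1+\delta/2$ and $\delta'=\delta/(2+\delta)$, the point $X_0$ has

$$
(S,\mu,D,h)=\gamma\bar b\rho_+\,(1-\delta'\eta v,\ \eta v-\delta',\ \eta-\delta'v,\ v-\delta'\eta).
$$

We insert this in Eq. (12), restoring the powers of $S$ by homogeneity. The term $\frac52\eta v$ cancels against $(1+\eta v)^{5/2}$. The coefficient of $\delta'\eta v$ is $-[\frac52+2c+1+(\frac52-2c)]=-6$. Hence

$$
\frac{L(X_0)}{\bar b^{5/2}\mathcal E_{\rm LHY}}=1+c\delta'^2+\frac{\eta^2}2-\delta'\left[6\eta v+\frac52v^2+\left(\frac52+l\right)\eta^2\right]+O_4. \tag{B2}
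$$

*Second order.* Let $p_\pm=F_S\pm F_\mu$ and $q_\pm=F_D\pm F_h$, evaluated at $X_0/(\gamma\bar b\rho_+)$. Then

$$
\mathcal E^{(2)}=\tfrac14\chi^2\rho_+^2\bar b^3\left[(p_++\eta q_+)^2+(q_++\eta p_+)^2-b(1-\eta^2)(p_-^2-q_-^2)\right].
$$

Equation (12) gives

$$
F_S=\tfrac52+O_2,\qquad F_\mu=-2c\delta'+\tfrac52\eta v+l\eta^2+O_3,
$$
$$
q_+=\tfrac72\eta+\tfrac52v+O_2,\qquad q_-=-\tfrac32\eta+\tfrac52v+O_2.
$$

Up to $O_3$, the square bracket equals

$$
4F_SF_\mu-\delta p_-^2+2\eta p_+q_++(q_++\eta p_+)^2+\eta^2p_-^2+q_-^2 .
$$

Collecting terms, this is

$$
-\left(10c+\tfrac{25}4\right)\delta+60\,\eta v+\tfrac{25}2v^2+O(\delta^2,\eta^2)+O_3. \tag{B3}
$$

*Third order.* At the symmetric threshold point, all four derivatives of $L$ equal $5L/(4S)$. The displacement $X_1$ then changes only $\mu$, by $\frac52\chi S$. Thus $\mathcal E^{(3)}=\frac{25}4c\chi^2\mathcal E_{\rm LHY}$ at leading order. By the exchange symmetry, its dependence on $v$ enters $R$ only at $O_4$.

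Adding the three contributions gives $\mathcal E=\mathcal E_{\rm MF}+e^R\mathcal E_{\rm LHY}$, with

$$
R=\tfrac52\ln\bar b+\frac{\eta^2}2+\frac c4(\delta-5\chi)^2-\frac{25}{16}\delta\chi+(15\chi-3\delta)\eta v+\frac58(5\chi-2\delta)v^2+R_3+O_4. \tag{B4}
$$

Here $R_3$ is a homogeneous cubic polynomial in $(\chi,\delta,\eta)$ that does not depend on $v$.

### 2. The window

Let $\dot R=\sum_in_i\,\partial R/\partial n_i$, and let $R'=\partial R/\partial\theta$ at fixed $\rho_1\rho_2$. Put $\tilde L=e^R\mathcal E_{\rm LHY}$. Since $\mathcal E_{\rm MF}=-\rho_1\rho_2(b-\cosh\theta)$, we have exactly

$$
\begin{aligned}
P&=-\rho_1\rho_2(b-\cosh\theta)+(\tfrac32+\dot R)\tilde L,\\
\mu_2n_2-\mu_1n_1&=2\rho_1\rho_2\sinh\theta+(2R'-\tfrac52W)\tilde L.
\end{aligned}\tag{B5}
$$

At $P=0$, we also have $\mu_1n_1+\mu_2n_2=\mathcal E=-(\frac12+\dot R)\tilde L$. Eliminating $\tilde L$ gives

$$
Q=\frac{5W+Z+2Z\dot R-4R'}{6+4\dot R}. \tag{B6}
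$$

For constant $R$, this is Eq. (14).

At fixed $Z$, the two conditions linearize to $\chi=\delta/6$ and $\theta=Z\delta/6$. Their Jacobian in $(\chi,\theta)$ is nonsingular, so the solution is locally unique and analytic in $(\delta,\eta)$. Using these leading values in Eq. (B4), with $\dot R=\frac12\chi\,\partial_\chi R$ and $v\simeq-\theta/2$, we obtain

$$
\dot R=-\left(\frac{5c}{144}+\frac{25}{192}\right)\delta^2+O_3,\qquad 
R'=\frac{\delta\eta}4-\frac{35}{576}Z\delta^2+O_3.
$$

Equation (B6) exceeds Eq. (14) by $\frac29Z\dot R-\frac23R'+O_3$. This yields Eq. (15). Iterating it with $W=\eta-\theta/2+O_3$ gives Eqs. (16) and (17).

As an independent check, inserting Eq. (12) directly in the parametric solution at $z_1=1$ gives

$$
\begin{aligned}
\ln b&=\tfrac32\lambda-\left(\tfrac{23}{32}+\tfrac5{16}\eta\right)\lambda^2+\left(\tfrac{51}{128}-\tfrac c{32}\right)\lambda^3+O_4,\\
\theta_-&=\left(\tfrac54\eta-\tfrac14\right)\lambda+\left(\tfrac3{32}-\tfrac{27}{32}\eta\right)\lambda^2+\left(\tfrac c{32}-\tfrac{31}{768}\right)\lambda^3+O_4.
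\end{aligned}
$$

Eliminating $\lambda$ reproduces the same coefficients.

Finally, Eq. (11) gives

$$
\theta=\tfrac12(z_2-z_1)+\tfrac12\lambda\left[(s_1-s_2)-(t_1-t_2)\right]
$$

to first order in $\lambda$. The frozen-$r$ prescription removes $t_1-t_2=\eta/2+O_2$ from this expression. Since $\lambda=2\delta/3+O_2$, it adds $\delta\eta/6+O_3$.

### 3. The optimal ratio

At the highest density on the line $P=0$, the pressure is stationary in $\theta$ at fixed $n$. Let $\xi=(n_2-n_1)/n$. At fixed $n$,

$$
\partial_\theta\ln(\rho_1\rho_2)=-\xi,\qquad \partial_\theta\ln\mathcal E_{\rm LHY}=-\tfrac54(W+\xi).
$$

The first line of Eq. (B5) then gives

$$
Q=\frac{\xi+5W}4-\partial_\theta\left[R+\ln\left(\tfrac32+\dot R\right)\right]_n. \tag{B7}
$$

By Eq. (B4), the last term contributes $+\delta\eta/6+O_3$. With $\xi=\eta+\theta/2+O_3$, we obtain Eq. (18).

For constant $R$ and $\delta\to0$, we have $\xi=W=\eta$ at any asymmetry. Then $Z=6Q-5W=4\eta$. The condition $|\eta|>1/4$ is equivalent to a ratio of scattering lengths above $25/9$.

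## Appendix C: Proof of the single-mode bounds

### 1. Local inequalities

Define

$$
y=\rho_1-\rho_2,\qquad \rho=\tfrac12\left[(1-\eta)\rho_1+(1+\eta)\rho_2\right],\qquad \rho'=\rho+\eta y .
$$

Then $\rho=\kappa n$ with $\kappa=\gamma(1-\eta^2)/2$. Also $\rho'\ge0$, and $\mathcal E_{\rm LHY}=\beta\rho'^{\,5/2}$ with $\beta=A(2\gamma)^{5/2}$. In this Appendix, $\mathcal E=\mathcal E_{\rm MF}+\mathcal E_{\rm LHY}$. Its locked form is

$$
\mathcal E_\delta(\rho)=-\delta\rho^2+\beta\rho^{5/2}.
$$

With $K=1+\delta(1-\eta^2)/2$, direct substitution gives two expressions for the mean-field energy:

$$
\mathcal E_{\rm MF}=-\delta\rho^2-\delta\eta\rho y+\tfrac12Ky^2=-\delta\rho'^2+\delta\eta\rho'y+\tfrac12Ky^2. \tag{C1}
$$

Let $\delta_*=(1+\zeta)\delta$, where $\zeta=\delta\eta^2/(2K)$. Completing the square in each expression gives both $\mathcal E_{\rm MF}\ge-\delta_*\rho^2$ and $\mathcal E_{\rm MF}\ge-\delta_*\rho'^2$. We use the first if $\rho\le\rho'$ and the second otherwise. Therefore

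$$
\mathcal E\ge\mathcal E_{\delta_*}\big(\min(\rho,\rho')\big). \tag{C2}
$$

A second inequality follows from convexity, $\rho'^{\,5/2}\ge\rho^{5/2}+\frac52\rho^{3/2}\eta y$. Put $u=3\beta\sqrt\rho/(2\delta)$, so that $u=1$ in the locked bulk liquid. Completing the square in $y$ again gives

$$
\mathcal E\ge\delta\rho^2\left[-1+\tfrac23u-\zeta\left(1-\tfrac53u\right)^2\right]. \tag{C3}
$$

For the kinetic energy we use the Cauchy-Schwarz inequality in the form introduced in Ref. [13]:

$$
|\nabla\sqrt n|^2\le\sum_i|\nabla\psi_i|^2. \tag{C4}
$$

### 2. Free space

The upper bounds in Eqs. (21) and (24) hold because locked states are admissible trial states.

For the lower bound, note that $\mathcal E_{\delta_*}$ decreases up to its minimum at some $\rho_m$ and increases afterwards. Its smallest value on $[0,\rho]$ is therefore $\mathcal E_{\delta_*}(\min(\rho,\rho_m))$. By Eq. (C2), this is a lower bound on $\mathcal E$.

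Given any $(\psi_1,\psi_2)$, take the locked state with amplitude $\phi=\min(\sqrt n,\sqrt{\rho_m/\kappa})$. It contains no more atoms. By Eq. (C4), it has no more kinetic energy. Its interaction energy at $\delta_*$ is pointwise no greater than the original one at $\delta$. This proves Eq. (21). Rescaling the amplitude and the length gives $N_c^{\rm sm}\propto\beta\delta^{-5/2}$, and Eq. (22) follows.

For a general nondecreasing stabilizing term, put $\rho_<=\min(\rho_1,\rho_2)\le\rho$. That term is at least its locked value at $\rho_<$. Moreover,

$$
\mathcal E_{\rm MF}=\tfrac12y^2-\delta\rho_<|y|-\delta\rho_<^2\ge-\left(\delta+\tfrac12\delta^2\right)\rho_<^2 .
$$

This replaces Eq. (C2), and the same truncation proves the bound with $\zeta=\delta/2$.

To prove Eq. (23), we use the virial identity, as was done for the scalar cubic-quintic equation in Ref. [14]. Stationarity under dilations at fixed populations requires

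$$
T+\tfrac32\int d\mathbf x\left(\mathcal E_{\rm MF}+\tfrac32\mathcal E_{\rm LHY}\right)=0,
$$

where $T$ is the kinetic energy. We apply the construction above to this functional. It produces a nonzero locked state with at most $N$ atoms and nonpositive energy for the parameters $(\frac32\delta_*,\frac94\beta)$. Any slight enlargement of this state at fixed density makes its energy negative. Hence

$$
N\ge\tfrac94\left[\tfrac32(1+\zeta)\right]^{-5/2}N_c^{\rm sm},
$$

which is Eq. (23).

### 3. Traps

Let $n_*$ be the total density at which $u=u_*$. At fixed composition,

$$
n\frac{d}{dn}(\mathcal E-E_Vn)=2\left(\mathcal E_{\rm MF}+\tfrac54\mathcal E_{\rm LHY}\right)-E_Vn. \tag{C5}
$$

We apply Eq. (C3) with $\beta\to\frac54\beta$, and use $\delta\rho^2=3e_bu^2n$. The condition on $u_*$ then makes Eq. (C5) nonnegative at $n=n_*$ for every composition. After division by $n^2$, its right-hand side increases with $n$. It is therefore nonnegative for all $n\ge n_*$.

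Now replace $\psi_i$ by $\psi_i\min(1,\sqrt{n_*/n})$. This is the projection onto a ball in $\mathbb C^2$, so it cannot increase the kinetic energy. It also cannot increase the atom number, $Vn$, or $\mathcal E-E_Vn$. We may thus assume $u\le u_*$ everywhere.

In that range, $(1-\frac53u)^2\le\Lambda$. Equation (C3) gives $\mathcal E\ge\mathcal E_{(1+\Lambda\zeta)\delta}(\rho)$. Together with Eq. (C4), this proves Eq. (24).

### 4. The full pairing functional

For the full pairing functional we have a local statement, valid in the neighborhood where Eq. (B1) converges. At fixed $n$, analyticity gives $\partial_y^2\mathcal E=1+O(\delta+\chi)$. The slope $\partial_y\mathcal E$ at $y=0$ is odd in $\eta$ and vanishes when $\delta=\chi=0$, so it is $O\big(|\eta|(\delta+\chi)\rho\big)$. At droplet densities, $\chi=O(\delta)$. Unlocking therefore gains at most $O(\eta^2\delta^2\rho^2)$, the same order as in Eq. (C3).

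## References

[1] D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).

[2] C. R. Cabrera *et al.*, Science **359**, 301 (2018).

[3] G. Semeghini *et al.*, Phys. Rev. Lett. **120**, 235301 (2018).

[4] C. Staudinger, F. Mazzanti, and R. E. Zillich, Phys. Rev. A **98**, 023633 (2018).

[5] F. Ancilotto, M. Barranco, M. Guilleumas, and M. Pi, Phys. Rev. A **98**, 053623 (2018).

[6] P. Zin, M. Pylak, and M. Gajda, Phys. Rev. A **103**, 013312 (2021).

[7] T. A. Flynn, L. Parisi, T. P. Billam, and N. G. Parker, *Quantum droplets in imbalanced atomic mixtures*, arXiv:2209.04318.

[8] H. Hu, J. Wang, H. Pu, and X.-J. Liu, arXiv:2410.16559.

[9] H. Hu and X.-J. Liu, Phys. Rev. Lett. **125**, 195302 (2020).

[10] H. Hu, J. Wang, and X.-J. Liu, Phys. Rev. A **102**, 043301 (2020).

[11] W. Liu and L. Xu, *Ground-state solution of quantum droplets in Bose-Bose mixtures*, arXiv:2604.00889.

[12] V. Cikojević, L. Vranješ Markić, and J. Boronat, New J. Phys. **22**, 053045 (2020).

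[13] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).

[14] R. Killip, T. Oh, O. Pocovnicu, and M. Visan, *Solitons and scattering for the cubic-quintic nonlinear Schrödinger equation on $\mathbb R^3$*, arXiv:1409.6734.
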